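\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\problem}{\textup{\textsc{SOAC}}\xspace}
\newcommand{\mproblem}{\textup{\textsc{mSOAC}}\xspace}
\newcommand{\cmax}{\mathtt{c_{max}}}
\newcommand{\bcw}{\mathtt{bcw}}
\newcommand{\stcw}{\mathtt{stcw}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\Wtwo}{\ensuremath{\mathsf{W}[2]}}

\title{Optimizing Atomic Congestion:\\ Tight Running Times and a Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A system optimum of an atomic congestion game is a routing of the agents that has minimum total cost. Brand, Ganian, Kalyanasundaram, and Mc~Inerney showed how to compute one in time doubly exponential in the slim treecut width $\kappa$ of the network when the maximum capacity $c$ is bounded. They asked whether fixed-parameter tractability survives if $\alpha$ agents may stay unrouted, a question they left open even for stars. We answer it with an algorithm whose parameter dependence is $2^{\bigoh(c\kappa^2\log\kappa+\alpha\log(c\kappa))}$, and we prove that neither term of the exponent can be improved under the Exponential Time Hypothesis. The algorithm only needs the blocks of the network to have small carving width. This weaker condition is exactly the right one: on every class of networks that is closed under topological minors and violates it, the problem is \Wtwo-hard parameterized by $c$, already for $\alpha=0$ and non-decreasing latencies.
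\end{abstract}

{\bf Keywords:} Atomic congestion games, System optimum, Parameterized complexity, Carving width, Exponential Time Hypothesis.

\section{Introduction}

In the network congestion games of Rosenthal~\cite{Rosenthal73}, each agent selects a path from its origin to its destination, and the price of an arc depends on how many agents select it. That price may rise with the load, as on a road, or fall, as when shipments share a vehicle. A central planner wants a \emph{system optimum}, that is, a choice of paths with the least total cost. Finding one is the \textsc{System Optimum Atomic Congestion} problem (\problem). In its min-max variant \mproblem, the planner may also decline to route up to $\alpha$ agents.

Brand, Ganian, Kalyanasundaram, and Mc~Inerney~\cite{BGKM} studied how the structure of the network affects these problems. They showed that \problem is \NP-hard at constant treewidth even if either the maximum capacity $c$ or the maximum degree is constant. Their main theorem~\cite[Thm.~5]{BGKM} states that \problem is fixed-parameter tractable parameterized by $c$ plus the \emph{slim treecut width} $\kappa$~\cite{GK24}, with parameter dependence $c^{\kappa^{\bigoh(\kappa^4)}}$. For \mproblem, they obtained a doubly exponential algorithm on networks of bounded treewidth and degree~\cite[Thm.~7]{BGKM}. They asked whether this extends to slim treecut width, and noted that even the case of stars, parameterized by $c+\alpha$, was unresolved.

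More is known when arcs have capacities but no costs. Anand, Erlebach, Hall, and Stefanakos~\cite{AEHS03} gave fixed-parameter algorithms for rejecting few requests on trees, and on trees of rings with unit capacities. There, a request is only rejected to relieve an overloaded link, whereas with latencies any agent may be worth rejecting. Magne, Paul, Sharma, and Thilikos~\cite{MPST} observed that \textsc{Edge-Disjoint Paths} can be solved one block at a time, which makes it fixed-parameter tractable for their parameter \emph{edge-treewidth}. This does not carry over to \mproblem, since one unrouted agent affects every block between its endpoints.

\paragraph{Our Contributions.}
We determine both the running time and the range of networks in the main theorem of~\cite{BGKM}. Our parameter is the \emph{block carving width} $k$, the largest carving width of a block of the network. It satisfies $k\leq\kappa^2$, and it can be constant while $\kappa$ is unbounded. Our main result (Theorem~\ref{thm:alg}) solves an instance $\I$ of \mproblem with arbitrary latencies in time
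\[
2^{\bigoh(ck\log k+\alpha\log(ck))}\cdot|\I|^{\bigoh(1)}.
\]
This answers both questions of~\cite{BGKM}. For $\alpha=0$, it lowers their doubly exponential bound to $2^{\bigoh(c\kappa^2\log\kappa)}$.

We then prove that this result is best possible in two senses. First, it covers all tractable networks. On a class that is closed under topological minors and has unbounded block carving width, \problem is \Wtwo-hard parameterized by $c$ (Theorem~\ref{thm:unbounded}), and so we obtain a dichotomy (Theorem~\ref{thm:dichotomy}). Second, the Exponential Time Hypothesis (ETH) rules out improving either term of the exponent (Theorems~\ref{thm:eth} and~\ref{thm:ethalpha}). In particular, the optimal parameter dependence for \problem in terms of slim treecut width is $2^{\Theta(c\kappa^2\log\kappa)}$. Table~\ref{tab:results} gives an overview.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
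\begin{tabular}{llll}
\hline
Problem & Network parameter & Bound in~\cite{BGKM} & This article\\
\hline
\problem & slim treecut width $\kappa$ & $c^{\kappa^{\bigoh(\kappa^4)}}$ & $2^{\bigoh(c\kappa^2\log\kappa)}$\\
\mproblem & treewidth $w$, degree $d$ & $2^{(dw\alpha c)^{\bigoh(d^4w^4)}}$ & $2^{\bigoh(cdw\log(dw)+\alpha\log(cdw))}$\\
\mproblem & slim treecut width $\kappa$ & open & $2^{\bigoh(c\kappa^2\log\kappa+\alpha\log(c\kappa))}$\\
\mproblem & block carving width $k$ & none & $2^{\bigoh(ck\log k+\alpha\log(ck))}$\\
\hline
\end{tabular}
\caption{Parameter dependence of the algorithms.}
\label{tab:results}
\end{table}

\section{Preliminaries}\label{sec:prelims}

We write $[i]=\{1,\dots,i\}$ and take logarithms to base $2$. Digraphs have no loops or parallel arcs, but may contain both $uv$ and $vu$. The \emph{skeleton} of a digraph is its underlying simple graph, and the structural parameters of a network are those of its skeleton. Paths do not repeat vertices. This matters here, because with decreasing latencies a walk can be cheaper than every path.

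\paragraph{Formal Problem Definition.}
We use the model of~\cite{BGKM}. A \emph{flow assignment} gives each routed agent a directed path from its origin to its destination. The \emph{load} $f(e)$ of an arc $e$ is the number of these paths that contain $e$. The \emph{cost} of the assignment is $\sum_e\varphi_e(f(e))$, where $\varphi_e(0)=0$ and $\varphi_e(x)=x\cdot\ell_e(x)$ for $x\geq1$.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
Min-Max System Optimum Atomic Congestion (\mproblem)\\
{\bf Input:} A digraph $G=(V,E)$, $m$ agents with origins and destinations in $V$, a table $\ell_e\colon[m]\to\mathbb{Q}_{\geq0}\cup\{\infty\}$ of latencies for each $e\in E$, and integers $\lambda\geq1$ and $0\leq\alpha\leq m$.\\
{\bf Question:} Can all but at most $\alpha$ agents be routed at cost at most $\lambda$?
\end{minipage}}
\medskip

\problem is the case $\alpha=0$. The \emph{capacity} of an arc is the largest load of finite cost, and $\cmax$ is the largest capacity in the network. When we prescribe a capacity, all larger loads have latency $\infty$. An agent whose two endpoints coincide can be routed for free, so we assume that there are no such agents.

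\paragraph{Parameterized Complexity Theory.}
We refer to~\cite{Cygan} for fixed-parameter tractability and for the \Wtwo-hardness of \textsc{Hitting Set} parameterized by solution size. A problem that is \NP-hard for a constant parameter value is also \Wtwo-hard. A \emph{3-CNF formula} has at most three literals per clause, and it is \emph{sparse} if every variable occurs at most three times. By the Sparsification Lemma~\cite{IPZ01} and the usual splitting of variables, ETH implies that the satisfiability of sparse formulas with $N$ literal occurrences cannot be decided in time $2^{o(N)}$.

We also need perfect hash families~\cite{NSS95}: in time $2^{\bigoh(a)}p^{\bigoh(1)}$, one can list maps $[p]\to[a]$ such that every subset of $[p]$ of size at most $a$ is mapped injectively by one of them.

\paragraph{Structural Parameters.}
For a graph $H$ and $X\subseteq V(H)$, let $\delta_H(X)$ be the set of edges with exactly one end in $X$. A \emph{block} is a maximal $2$-connected subgraph or a bridge. A \emph{topological minor} of $H$ is a graph that has a subdivision contained in $H$. A \emph{fan} is a path together with one further vertex adjacent to the whole path.

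A \emph{carving}~\cite{ST94} of $H$ is a rooted binary tree whose leaves are the vertices of $H$. We identify each node with the set $X$ of leaves below it. The \emph{carving width} of $H$ is the minimum of $\max_X|\delta_H(X)|$ over all carvings. The \emph{block carving width} $\bcw(H)$ is the largest carving width of a block of $H$.

A \emph{treecut decomposition} partitions $V(H)$ into possibly empty bags $X_t$, indexed by the nodes of a tree $T$. Each edge of $T$ defines an edge cut of $H$, whose size is its \emph{adhesion}. The \emph{torso} at $t$ is obtained by identifying, for each component of $T-t$, all vertices in the bags of that component; parallel edges are kept and loops are removed. Its \emph{$2$-center} is obtained by repeatedly deleting vertices outside $X_t$ of degree at most one. The \emph{slim treecut width} $\stcw(H)$~\cite{GK24} is the least $\kappa$ for which there is a decomposition in which all adhesions are at most $\kappa$ and all $2$-centers have at most $\kappa$ vertices.

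\begin{lemma}\label{lem:compare}
Every simple graph $H$ satisfies $\bcw(H)\leq\stcw(H)^2$. If all blocks of $H$ have treewidth at most $w$ and maximum degree at most $d$, then $\bcw(H)\leq(w+1)d$.
\end{lemma}

\begin{proof}
Bridges have carving width $1$, so let $B$ be a $2$-connected block. Suppose that the vertices of $B$ are placed on the nodes of a tree $T$. Say that an edge of $B$ \emph{meets} a node $t$ if $t$ lies on the path of $T$ between the positions of its ends. If each node is met by at most $b$ edges, then $B$ has carving width at most $b$. To see this, attach each vertex to its node as a new leaf and expand each node into a subcubic tree. Every tree edge is now incident with the expansion of some node $t$, and it only separates edges that meet $t$. Pruning unused leaves, suppressing nodes of degree two, and rooting the tree gives the carving.

For the second bound, place each vertex on any node of a tree decomposition of $B$ whose bag contains it. An edge that meets $t$ has an end in the bag of $t$, so $b=(w+1)d$ works.

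For the first bound, take a treecut decomposition witnessing $\kappa=\stcw(H)$. The edges of $B$ that meet $t$ are those that survive in the torso at $t$. Since $B$ is $2$-edge-connected, no vertex of the torso is incident with exactly one of them. Hence they all lie in the $2$-center. With $x=|X_t|$, the $2$-center has at most $\binom{x}{2}+(\kappa-x)\kappa\leq\kappa^2$ edges.
\end{proof}

The first inequality has no converse: graphs made of triangles that share one vertex have block carving width $2$ and unbounded slim treecut width~\cite{GK24}. Since carving width bounds both degree and treewidth, the second inequality shows that $\bcw$ is bounded on the same classes as the edge-treewidth of~\cite{MPST}. We work with $\bcw$ because it gives tight running times.

Our algorithm uses the following decomposition. A \emph{hierarchy} of $H$ is a rooted tree of vertex sets with root $V(H)$, in which every set $X$ is of one of two kinds:
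\begin{itemize}
\item a \emph{join}, which is the disjoint union of its two children; or
\item a \emph{hub set}, which is the disjoint union of a single vertex $v$ and its children $X_1,\dots,X_p$ (where $p\geq0$), such that all edges of all $\delta_H(X_i)$ are incident with $v$.
\end{itemize}
Its \emph{width} is $\max_X|\delta_H(X)|$. We compute hierarchies with the balanced splitting technique of Robertson and Seymour~\cite{GM13}.

\begin{lemma}\label{lem:hierarchy}
Given a graph $H$ with $\bcw(H)=k$, a hierarchy of width at most $3k$ with $\bigoh(|V(H)|)$ sets can be computed in time $2^{\bigoh(k)}|V(H)|^{\bigoh(1)}$.
\end{lemma}

\begin{proof}
By trying the values $1,2,\dots$ until the procedure below succeeds, we may assume that $k$ is known. Let $B$ be a block; it has maximum degree at most $k$. We claim that every $X\subseteq V(B)$ with $|X|\geq2$ and $b:=|\delta_B(X)|\leq3k$ can be split into nonempty sets $X_1,X_2$ with $|\delta_B(X_i)|\leq3k$.

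If $b\leq2k$, split off any vertex. Otherwise, weight each vertex of $X$ by the number of its edges in $\delta_B(X)$, and give all other vertices weight $0$. In an optimal carving of $B$, take a minimal set $P$ of weight at least $b/3$. Its weight is less than $2b/3$, since it is either a single vertex or the union of two sets of weight less than $b/3$. Thus $X\cap P$ and $X\setminus P$ both have positive weight at most $2k$, and at most $k$ edges join them. This proves the claim. To find a split, try all bipartitions of the at most $3k$ vertices of positive weight, and extend each by a minimum cut in $B[X]$.

Root each component of $H$ at a vertex. Let $D(u)$ be the set of vertices all of whose paths to the root contain $u$, and let $D(X)=\bigcup_{u\in X}D(u)$. The \emph{top} of a block $B$ is its vertex $v$ closest to the root. For $X\subseteq V(B)\setminus\{v\}$, we have $\delta_H(D(X))=\delta_B(X)$. Splitting $V(B)\setminus\{v\}$ recursively therefore assembles $D(V(B)\setminus\{v\})$ from the sets $D(u)$ by joins. In turn, $D(v)$ is a hub set with one child $D(V(B)\setminus\{v\})$ for each block $B$ with top $v$. Finally, combine the components by joins.
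\end{proof}

\section{The Difficulty of Routing Through Wide Blocks}\label{sec:hard}

We first show that networks of large block carving width are intractable. All latency functions in this section are non-decreasing. Hardness on the graphs $K_{2,j}$ was shown in~\cite[Thm.~1]{BGKM} with unbounded capacities. Adapting the reduction of~\cite[Thm.~3]{BGKM} makes the capacities constant.

\begin{theorem}\label{thm:k2n}
\problem is \NP-hard on networks with $\cmax\leq4$ and non-decreasing latencies whose skeletons are of the form $K_{2,j}$.
\end{theorem}

\begin{proof}
We reduce from monotone cubic \textsc{1-in-3 SAT}, which is \NP-hard~\cite{PSSW14}. Here every clause consists of three variables, each of the $n$ variables occurs in three clauses, and exactly one variable per clause must be true.

Take vertices $h_0,h_1$ and a vertex for each variable $x$ and each clause $C$. The arcs $xh_0$ and $xh_1$ have capacity $4$, latency $0$ at load $1$, and latency $1$ at loads $2,3,4$. The arcs $h_0C$ and $h_1C$ have latency $0$ and capacities $2$ and $1$, respectively. There are agents $(x,h_0)$ and $(x,h_1)$ for each $x$, and an agent $(x,C)$ whenever $x\in C$.

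The two arcs at $x$ cost $4$ in total if the three agents $(x,C)$ all use the same $h_i$, and $5$ otherwise. So a routing of cost at most $4n$ selects a truth value $i$ for each variable. Such a routing respects the capacities at the clauses exactly when every clause has one true variable.
\end{proof}

Next we consider fans. A related result is that \textsc{Unsplittable Flow} on paths is $\mathsf{W}[1]$-hard parameterized by the capacity~\cite{GRU24}. In our setting, all agents must be routed, and agents with equal endpoints may take different paths. The proof uses a repetition trick in the style of~\cite{LMS18a}.

\begin{theorem}\label{thm:fan}
\problem is \Wtwo-hard parameterized by $\cmax$ on networks with non-decreasing latencies whose skeletons are fans.
\end{theorem}

\begin{proof}
Consider a \textsc{Hitting Set} instance with sets $Y_1,\dots,Y_\mu\subseteq[n]$ and solution size $g$, where $2\leq g\leq n$. We use $R=gn\mu$ \emph{rounds}, grouped into $gn$ \emph{phases} of $\mu$ consecutive rounds. The $i$-th round of each phase is associated with $Y_i$. Let $B=Rn$. The index $b=(r-1)n+u\in[B]$ stands for the element $u\in[n]$ in round $r$. Its weight $w_b$ is $g+1$ if $u$ lies in the set associated with round $r$, and $g+2$ otherwise. Let $W=\sum_bw_b$.

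The network has a vertex $h$ and a directed path $p_1\dots p_{B+n}$. The arc $p_bp_{b+1}$ has latency $1$. Its capacity is $g(g+2)-1$ if $b\in\{n,2n,\dots,Rn\}$, and $g(g+2)$ otherwise. For each $b\in[B]$, we add
\begin{itemize}
\item an arc $p_bh$ of capacity $w_b+1$, with latency $0$ at load $1$ and latency $n$ at loads $2,\dots,w_b+1$;
\item an arc $hp_{b+n}$ of capacity $w_b$ and latency $0$;
\item one agent $(p_b,h)$, and a \emph{bundle} of $w_b$ agents $(p_b,p_{b+n})$.
\end{itemize}
Set $\lambda=n(W+B-gR)$. The skeleton is a fan, and $\cmax\leq g(g+2)$.

Suppose that there is a hitting set, which we may take to have size exactly $g$. Route the bundles of its elements along the path, all other bundles along $p_bhp_{b+n}$, and each agent $(p_b,h)$ along its arc. Each path arc carries at most $g$ bundles. The arc $p_{rn}p_{rn+1}$ carries those of round $r$, one of which has weight $g+1$. So all capacities are respected, and the cost is exactly $\lambda$.

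Conversely, take a routing of cost at most $\lambda$. Let $x_b$ be the load of $p_bh$, call $b$ \emph{light} if $x_b\leq1$, and let $z$ be the number of indices that are not light. If $a$ bundle agents visit $h$, then $\sum_bx_b=B+a$. Hence the arcs into $h$ cost at least $n\sum_b(x_b-1)+nz=n(a+z)$. The other $W-a$ bundle agents pay $n$ each on the path. The total is at least $n(W+z)$, so at least $gR$ indices are light.

For $b\in[B]$, consider the \emph{window} $J=\{j\in[B]\mid b-n<j\leq b\}$. All agents that start in $\{p_j\mid j\in J\}$ have to leave this set. Therefore
\begin{equation}\label{eq:window}
f(p_bp_{b+1})\;\geq\;\sum_{j\in J}(w_j+1-x_j)\;\geq\sum_{j\in J\text{ light}}w_j .
\end{equation}
As $(g+1)^2>g(g+2)$, no window has more than $g$ light indices. Each round is a window, so each round $r$ has exactly $g$ light indices, with elements $u^r_1<\dots<u^r_g$. By~\eqref{eq:window} for $b=rn$, one of these elements lies in the set associated with round $r$.

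We have $u^{r+1}_i\geq u^r_i$ for all $i$ and $r<R$. Otherwise, the window ending at element $u^{r+1}_i$ of round $r+1$ would have at least $i+(g-i+1)$ light indices. Thus the tuple $(u^r_1,\dots,u^r_g)$ changes fewer than $gn$ times, and it is constant during some phase. Its entries in that phase form a hitting set.
\end{proof}

These two families and the planar graphs account for all intractable classes. The next lemma is a variant, for ordinary topological minors, of the obstruction theorem for edge-treewidth in~\cite{MPST}.

\begin{lemma}\label{lem:obstructions}
Let $\C$ be a class of simple graphs that is closed under topological minors and has unbounded block carving width. Then $\C$ contains all planar graphs of maximum degree at most $3$, or all graphs $K_{2,j}$, or all fans.
\end{lemma}

\begin{proof}
If $\C$ has unbounded treewidth, then every planar graph is a minor of a member of $\C$~\cite{GM5}. A minor of maximum degree at most $3$ is a topological minor, so the first outcome holds.

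Otherwise, by Lemma~\ref{lem:compare}, for every $r\geq3$ some block $B$ of a graph in $\C$ has a vertex $v$ with more than $r^r$ neighbors in $B$. Let $T$ be a minimal subtree of the connected graph $B-v$ that contains these neighbors. Every leaf of $T$ is adjacent to $v$. If $T$ has a vertex of degree at least $r$, then $r$ paths from it to leaves extend to a subdivision of $K_{2,r}$.

If not, call a vertex of $T$ \emph{special} if it is adjacent to $v$ or has degree at least $3$ in $T$. Suppressing the other vertices leaves a tree with more than $r^r$ vertices and maximum degree less than $r$. So some path $P$ of $T$ contains $r$ special vertices. Each of them reaches $v$ either directly or through its own branch of $T$ off $P$. This gives a subdivision of the fan on $r+1$ vertices. One of the two cases occurs for infinitely many $r$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:unbounded}
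Let $\C$ be as in Lemma~\ref{lem:obstructions}. On networks with skeletons in $\C$, \problem is \Wtwo-hard parameterized by $\cmax$, even for non-decreasing latencies.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:obstructions} and Theorems~\ref{thm:k2n} and~\ref{thm:fan}, it suffices to prove \NP-hardness for $\cmax=1$ on planar skeletons of maximum degree $3$. \textsc{Vertex-Disjoint Paths} is \NP-hard on such graphs~\cite{MP93}; we may assume that all terminals are distinct.

As in~\cite[Thm.~2]{BGKM}, replace each edge $uv$ by new vertices $u',v',a,b$ and the arcs $uu'$, $u'u$, $vv'$, $v'v$, $u'a$, $v'a$, $ab$, $bu'$, $bv'$, all of capacity $1$ and latency $0$. One path can cross this gadget in either direction, and two cannot. Create an agent for each terminal pair, and delete all arcs that enter an origin or leave a destination. The skeleton is still planar and has maximum degree $3$. No path can pass through a terminal, and two edge-disjoint paths cannot both pass through a vertex of degree at most $3$. Hence routings of finite cost correspond to systems of vertex-disjoint paths.
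\end{proof}

\section{A Fixed-Parameter Algorithm for \mproblem}\label{sec:alg}

The obstacle to solving \mproblem by dynamic programming lies at hub sets. A hub set can have arbitrarily many children, and leaving an agent unrouted changes the cost in two of them at once. However, the unrouted agents form small connected clusters, and the capacities limit the number of possible clusters. We can therefore list the clusters and pack them by color coding~\cite{AYZ95}. The following lemma isolates this step.

\begin{lemma}\label{lem:select}
Let $L\geq1$, and let $A_1,\dots,A_p$ be finite sets such that no element lies in more than two of them. For each $i$, let a table of values $T_i(S,j)\in\mathbb{Q}_{\geq0}\cup\{\infty\}$ be given for $S\subseteq A_i$ and $0\leq j\leq\alpha$, with $T_i(S,j)=\infty$ whenever $|A_i\setminus S|>L$. Then, for each $j\leq\alpha$, the value
\begin{equation}\label{eq:select}
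\min\Big\{\sum_{i=1}^pT_i(S\cap A_i,j_i)\;\Big|\;S\subseteq\bigcup_iA_i,\ \ j_1,\dots,j_p\geq0,\ \ |S|+\sum_ij_i=j\Big\}
\end{equation}
can be computed in time $(L+1)^{\bigoh(\alpha)}$ times a polynomial in the size of the tables.
\end{lemma}

\begin{proof}
The case $j=0$ is trivial, so let $j\geq1$. Call $(S,j_1,\dots,j_p)$ a \emph{choice} of \emph{size} $|S|+\sum_ij_i$. An index $i$ is \emph{active} if $S\cap A_i\neq\emptyset$ or $j_i>0$. A choice of size at most $\alpha$ has at most $2\alpha$ active indices. Two active indices are \emph{adjacent} if their sets share an element of $S$. A \emph{cluster} is a choice of size between $1$ and $\alpha$ whose active indices form a connected graph and satisfy $|A_i\setminus S|\leq L$.

We list all clusters by breadth-first search. We guess a first active index. Whenever the search visits an index $i$, we guess $s_i=|S\cap A_i|$, the number $j_i$, and the set $S\cap A_i$, which reveals the neighbors of $i$. Runs that do not describe a cluster are discarded. Since $s_i+j_i\geq1$ and $\sum_i(s_i+j_i)\leq2\alpha$, there are $2^{\bigoh(\alpha)}$ sequences of numbers to try. Since $|A_i|\leq L+s_i$, there are at most $\binom{L+s_i}{s_i}\leq(L+1)^{s_i}$ options for $S\cap A_i$. So the search has at most $p\cdot2^{\bigoh(\alpha)}(L+1)^{2\alpha}$ runs.

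Now replace $\infty$ by a number $M$ that exceeds the sum of all finite entries. The \emph{weight} of a cluster is the sum of $T_i(S\cap A_i,j_i)-T_i(\emptyset,0)$ over its active indices. Clusters with pairwise disjoint sets of active indices combine into a choice. Its size is the sum of their sizes, and its value is $\sum_iT_i(\emptyset,0)$ plus the sum of their weights. Conversely, every choice of value less than $M$ arises in this way from its connected components. It thus suffices to find disjoint clusters of total size $j$ and least total weight. We report $\infty$ if there are none or if the resulting value is at least $M$.

For each map $\chi\colon[p]\to[2\alpha]$ in a perfect hash family, keep the clusters on whose active indices $\chi$ is injective. For every $\Gamma\subseteq[2\alpha]$ and $j'\leq j$, compute the least weight of a family of kept clusters that has total size $j'$ and whose color sets partition $\Gamma$. This is done by adding one cluster at a time. Every family found consists of disjoint clusters, and some $\chi$ is injective on all active indices of an optimal family.
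\end{proof}

\begin{theorem}\label{thm:alg}
Let $c\geq1$ and $k\geq2$. An instance $\I$ of \mproblem with $\cmax\leq c$ and block carving width at most $k$ can be solved in time $2^{\bigoh(ck\log k+\alpha\log(ck))}\cdot|\I|^{\bigoh(1)}$.
\end{theorem}

\begin{proof}
Compute a hierarchy of width at most $3k$ by Lemma~\ref{lem:hierarchy}. For a set $X$ in it, let $\partial X$ be the set of arcs with exactly one end in $X$. Then $|\partial X|\leq6k$, so these arcs have total capacity at most $L:=6kc$. An agent is \emph{internal} to $X$ if both of its endpoints lie in $X$, and it \emph{crosses} $X$ if exactly one does. If more than $L+\alpha$ agents cross some $X$, we reject.

\smallskip\noindent\emph{Records.}
Let $G_X$ arise from $G$ by identifying $V\setminus X$ into a vertex $*$ and deleting loops; the remaining arcs keep their identities. An \emph{$X$-route} is a walk in $G_X$ that has at least one arc and visits no vertex of $X$ twice. It may visit $*$ repeatedly. Its \emph{trace} is the sequence of its arcs in $\partial X$.

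A \emph{partial solution} for $X$ leaves some of the internal and crossing agents unrouted, and gives each of the others an $X$-route between the images of its endpoints. It may also contain \emph{guests}, which are $X$-routes from $*$ to $*$ that belong to no agent. We require that no arc is used more than $c$ times in total, and that at most $\alpha$ internal agents are unrouted. The \emph{cost} is the sum of $\varphi_e(f(e))$ over the arcs with both ends in $X$, where loads above the capacity cost $\infty$. The \emph{snapshot} of the partial solution consists of
\begin{itemize}
\item the number $j$ of unrouted internal agents;
\item for each crossing agent, its trace or the mark ``unrouted''; and
\item the multiset of nonempty traces of all other routes, called the \emph{unnamed} traces.
\end{itemize}
An unnamed trace belongs to an internal agent if its first arc leaves $X$, and to a guest otherwise. These snapshots refine those of~\cite{BGKM}: storing whole traces lets us keep the different visits of one agent to $X$ vertex-disjoint.

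A snapshot is determined by $j$, the set of unrouted crossing agents, and a list of nonempty traces of total length at most $L$. With separators, this list is a string of length at most $2L$ over at most $6k+1$ symbols. We can thus enumerate at most
\[
(\alpha+1)\cdot2^{L+\alpha}\cdot(6k+2)^{2L}=2^{\bigoh(ck\log k+\alpha)}
\]
candidate snapshots, each using no arc more than $c$ times. Let $\Rec_X(\sigma)$ be the least cost of a partial solution with snapshot $\sigma$, or $\infty$ if there is none. The partial solutions for $V$ are exactly the flow assignments with at most $\alpha$ unrouted agents. It therefore suffices to compute all records from the leaves to the root.

\smallskip\noindent\emph{Joins.}
Let $X$ have children $X_1$ and $X_2$. Let $G'$ arise from $G_X$ by identifying each $X_i$ into a vertex $x_i$ and deleting loops. A \emph{scheme} consists of
\begin{itemize}
\item numbers $j_1,j_2\in\{0,\dots,\alpha\}$;
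\item for each agent that crosses $X_1$ or $X_2$, either the mark ``unrouted'' or a walk in $G'$ between the images of its endpoints; and
\item a multiset of nonempty closed walks in $G'$, each with a specified start.
\end{itemize}
No arc may be used more than $c$ times in total. Encoding schemes as above shows that there are $2^{\bigoh(ck\log k+\alpha)}$ of them.

A scheme induces snapshots $\sigma_1,\sigma_2,\sigma$ at $Y=X_1,X_2,X$ as follows. Restrict every walk to $\partial Y$. The agents that cross $Y$ keep their marks or restricted walks, and all other nonempty restrictions become unnamed traces. The counter of $\sigma_i$ is $j_i$. The counter of $\sigma$ is $j_1+j_2$ plus the number of unrouted agents with one endpoint in each of $X_1$ and $X_2$. We claim that $\Rec_X(\sigma)$ is the minimum of
\begin{equation}\label{eq:join}
\Rec_{X_1}(\sigma_1)+\Rec_{X_2}(\sigma_2)+\sum_{e\in\partial X_1\cap\partial X_2}\varphi_e(f(e))
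\end{equation}
over all schemes that induce $\sigma$, where $f(e)$ is the load in the scheme.

Take a partial solution for $X$. The nonempty images of its routes in $G'$ form a scheme. Their nonempty images in $G_{X_i}$ form a partial solution for $X_i$ with snapshot $\sigma_i$, in which the routes without an endpoint in $X_i$ are guests. So the cost of the partial solution is at least~\eqref{eq:join}.

Conversely, take a scheme and partial solutions with snapshots $\sigma_1$ and $\sigma_2$. For each $i$, match the walks of the scheme that visit $x_i$ bijectively with the $X_i$-routes of nonempty trace, respecting the traces and the names of the agents that cross $X_i$. The visits of a walk to $x_i$ then correspond, in order, to the maximal segments of its partner inside $X_i$. Substitute these segments for the visits, for both values of $i$. All segments inserted into one walk from $X_i$ come from a single $X_i$-route, so the result is an $X$-route.

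The walk of an agent becomes a route for that agent. A closed walk that starts at $x_i$ begins by leaving $X_i$, so its partner there belongs to an internal agent of $X_i$, and the walk becomes a route for this agent. A closed walk that starts at $*$ becomes a guest. All other partners are guests, so no agent loses its route. Routes of empty trace are kept unchanged. Loads inside $X_i$ are those of the partial solution for $X_i$, and all other loads are those of the scheme. We obtain a partial solution for $X$ with snapshot $\sigma$, and its cost is~\eqref{eq:join} if the two partial solutions were optimal.

\smallskip\noindent\emph{Hub sets.}
Let $X=\{v\}\cup X_1\cup\dots\cup X_p$. Every arc of $\partial X,\partial X_1,\dots,\partial X_p$ is incident with $v$. An $X$-route uses at most one arc into $v$ and at most one arc out of $v$, in this order. This has two consequences.

First, on $\partial X$, each routed crossing agent uses a single arc, in the appropriate direction. Each guest consists of an arc into $v$ followed by an arc out of $v$, and internal agents have empty traces. Call a snapshot at $X$ \emph{admissible} if it has this form. All other snapshots have record $\infty$.

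Second, on $\partial X_i$, each routed agent that crosses $X_i$ uses a single arc, and each unnamed trace consists of an arc into $v$ followed by an arc out of $v$. Call a snapshot at $X_i$ \emph{tame} if it has this form. A partial solution with a tame snapshot has no guests, since the trace of a guest would start with an arc out of $v$.

Fix an admissible snapshot $\sigma$ with counter $j$, and let $S_0$ be its set of unrouted crossing agents. Let $C_i$ be the set of agents that cross $X_i$, and let $A_i\subseteq C_i$ consist of those that are internal to $X$. No agent lies in more than two sets $A_i$. For $S\subseteq A_i$ and $j'\leq\alpha$, put
\[
T_i(S,j')=\min_{\sigma'}\Big(\Rec_{X_i}(\sigma')+\sum_{e\in\partial X_i}\varphi_e(f(e))\Big).
\]
Here $\sigma'$ ranges over the tame snapshots at $X_i$ with counter $j'$ whose set of unrouted crossing agents is $S\cup(S_0\cap C_i)$, and $f(e)$ is the load in $\sigma'$. If $|A_i\setminus S|>L$, then there is no such snapshot and the value is $\infty$. We claim that $\Rec_X(\sigma)$ equals~\eqref{eq:select}.

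Each internal agent of $X$ is either internal to one $X_i$ or lies in $\bigcup_iA_i$. Each arc inside $X$ lies inside $X_i$ or in $\partial X_i$ for exactly one $i$. Restricting a partial solution for $X$ to the children therefore shows that $\Rec_X(\sigma)$ is at least~\eqref{eq:select}.

Conversely, take an optimal choice in~\eqref{eq:select} of finite value, together with partial solutions that attain its table entries. Since their snapshots are tame, reading $*$ as $v$ turns their routes into paths of $G[X_i\cup\{v\}]$. This handles the agents internal to some $X_i$. Consider any other agent that has an endpoint in $X$ and is not in $S\cup S_0$. Each of its endpoints is linked with $v$ by one piece. This is a path from the partial solution for $X_i$ if the endpoint lies in $X_i$, the trivial path if the endpoint is $v$, and the arc given by $\sigma$ if the endpoint lies outside $X$. The two pieces meet only in $v$, so they form an $X$-route. Adding the guests listed in $\sigma$ gives a partial solution with snapshot $\sigma$ and cost~\eqref{eq:select}. This proves the claim, including the case $p=0$ of a leaf of the hierarchy.

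By Lemma~\ref{lem:select}, each entry $\Rec_X(\sigma)$ is computed in time $(L+1)^{\bigoh(\alpha)}\cdot2^{\bigoh(ck\log k+\alpha)}\cdot|\I|^{\bigoh(1)}$. Summing over all snapshots and all sets gives the stated running time. An optimal flow assignment can be recovered by backtracking.
\end{proof}

Lemma~\ref{lem:compare} now gives the remaining bounds of Table~\ref{tab:results}. In particular, it answers the questions of~\cite{BGKM}.

\begin{corollary}\label{cor:stcw}
On networks with $\cmax\leq c$ and slim treecut width at most $\kappa$, where $c\geq1$ and $\kappa\geq2$, \mproblem can be solved in time $2^{\bigoh(c\kappa^2\log\kappa+\alpha\log(c\kappa))}\cdot|\I|^{\bigoh(1)}$. On trees, and thus on stars, it can be solved in time $2^{\bigoh(c)}(c+1)^{\bigoh(\alpha)}\cdot|\I|^{\bigoh(1)}$.
\end{corollary}

Neither $\cmax$ nor $\alpha$ can be removed from the parameter. Indeed, \problem is \NP-hard for treewidth and maximum degree $3$~\cite[Thm.~4]{BGKM}, and \mproblem is \NP-hard on trees with $\cmax=1$~\cite{EJ01,BGKM}. As for the network, Theorems~\ref{thm:unbounded} and~\ref{thm:alg} together give the following classification.

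\begin{theorem}\label{thm:dichotomy}
Let $\C$ be a class of simple graphs that is closed under topological minors, and assume $\mathsf{FPT}\neq\Wtwo$. For networks with skeletons in $\C$, the following are equivalent:
\begin{enumerate}
\item \problem is fixed-parameter tractable parameterized by $\cmax$;
\item \mproblem is fixed-parameter tractable parameterized by $\cmax+\alpha$;
\item $\C$ has bounded block carving width.
\end{enumerate}
The same holds if the latencies are required to be non-decreasing.
\end{theorem}

\section{The Optimality of the Running Time}\label{sec:eth}

Lokshtanov, Marx, and Saurabh~\cite{LMS18b} proved that, under ETH, \textsc{Disjoint Paths} has no algorithm with dependence $2^{o(w\log w)}$ on the pathwidth $w$. Van Iersel, Jones, and Weller~\cite{IJW26} adapted their construction to acyclic digraphs of small cutwidth. Our main gadget is in the same spirit, as it stores information in the positions of paths. We additionally have to gain the factor $c$, the square of $\kappa$, and the term in $\alpha$. Throughout this section, every arc has latency $0$ up to its capacity, so only feasibility matters and we take $\lambda=1$.

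We first arrange a formula in a grid, using the classical idea of routing in three stages by means of an edge coloring. A \emph{line} of a grid is a row or a column.

\begin{lemma}\label{lem:grid}
Let $\Phi$ be a sparse 3-CNF formula with $N$ literal occurrences, and let $q\geq2$ and $b\geq6\lceil N/q^2\rceil$. In time polynomial in $N+q+b$, one can construct an equisatisfiable 3-CNF formula $\Psi$ whose variables are distributed over the cells of a $q\times q$ grid, with $b$ variables per cell, such that each clause is assigned to a line that contains all its variables.
\end{lemma}

\begin{proof}
Distribute the variables of $\Phi$ evenly among the rows, and do the same with the clauses. Form a bipartite multigraph on two copies of the set of rows: each occurrence of a variable $x$ in a clause $C$ is an edge from the row of $x$ to the row of $C$. The maximum degree is at most $3\lceil N/q\rceil$, so by K\H{o}nig's theorem there is a proper edge coloring with that many colors. Reducing the colors modulo $q$ assigns a column to each occurrence. At each vertex of the multigraph, each column is used at most $3\lceil N/q^2\rceil$ times.

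For each occurrence $o$ of $x$ in $C$, create two variables in the column of $o$, namely $o'$ in the row of $x$ and $o''$ in the row of $C$. In that column, add clauses expressing $o'=o''$. In the row of $x$, add clauses expressing that all variables $o'$ of $x$ are equal. In the row of $C$, write $C$ in terms of the variables $o''$. Finally, pad each cell with unused variables.
\end{proof}

\paragraph{Verifiers.}
A \emph{verifier} is specified by an integer $c$, a set $W$ of \emph{words}, a set $Z$ of \emph{values}, a \emph{histogram} $(n_z)_{z\in Z}$ with sum $|W|$, and a sequence of \emph{tests} $(w_1,Y_1),\dots,(w_\rho,Y_\rho)$ with $w_i\in W$ and $Y_i\subseteq Z$. An assignment $\pi\colon W\to Z$ \emph{fits} if it takes each value $z$ exactly $n_z$ times. It \emph{passes} test $i$ if $\pi(w_i)\in Y_i$.

For each $z$, the verifier has $\lceil n_z/c\rceil$ \emph{tracks} labeled $z$, whose capacities lie in $[c]$ and sum to $n_z$. A track $\tau$ is a directed path $u_{\tau,0}\dots u_{\tau,\rho+1}$ whose arcs all have the capacity of $\tau$. For each test $i$, there are three further vertices $o_i,y_i,d_i$ and the following arcs of capacity $1$:
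\begin{itemize}
\item $o_iu_{\tau,i}$ and $u_{\tau,i}y_i$ for every track $\tau$;
\item $u_{\tau,i}d_i$ for every track $\tau$ whose label is in $Y_i$;
\item the arc $y_id_i$, called the \emph{gate} of the test.
\end{itemize}
The vertices with index $i$ form \emph{layer} $i$. A word that occurs in the tests $i_1<\dots<i_p$ has $p+1$ agents, its \emph{carriers}. The first arrives through layer $0$ and ends at $d_{i_1}$, the second goes from $o_{i_1}$ to $d_{i_2}$, and so on. The last starts at $o_{i_p}$ and departs through layer $\rho+1$. If $p=0$, a single carrier traverses the whole verifier.

Whenever we place a verifier in a larger network, two conditions will hold.
\begin{enumerate}
\item[(a)] Each added arc at a track enters layer $0$ or leaves layer $\rho+1$. In every flow assignment, the routed agents that use such arcs are exactly the routed first carriers and last carriers, respectively.
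\item[(b)] No added arc is incident with $o_i$ or leaves $y_i$. From $d_i$, one can reach neither a track of this verifier nor any of its vertices $d_j$ with $j\neq i$.
\end{enumerate}

\begin{lemma}\label{lem:verifier}
In a flow assignment of finite cost that routes all carriers, the carriers of each word use a common track. The labels of these tracks define a fitting assignment, and the gate of every test that it fails is used by a carrier. Conversely, every fitting assignment can be realized in this way so that the carriers use no other gates.
\end{lemma}

\begin{proof}
By (a) and (b), a carrier cannot change tracks, and it can leave its track in a layer $i\in[\rho]$ only if its destination is $d_i$. Between any two consecutive layers, the tracks therefore hold exactly one carrier per word. Their total capacity is $|W|$, so every track arc is full. In layer $i\in[\rho]$, one carrier of $w_i$ leaves the tracks and the next one joins them, and these two must consequently use the same track. The resulting assignment fits because the tracks are full. If it fails test $i$, then the leaving carrier can reach $d_i$ only through the gate.

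For the converse, distribute the words of value $z$ over the tracks labeled $z$, and use the arc $u_{\tau,i}d_i$ whenever it exists.
\end{proof}

A \emph{clause gadget} for up to three consecutive tests consists of two new vertices $a$ and $a'$, arcs $ay_i$ and $d_ia'$ of capacity $1$ for each of these tests, and an agent $(a,a')$. This agent can be routed exactly when one of the gates is free. By Lemma~\ref{lem:verifier}, the gadget enforces that at least one of its tests is passed. We count $a$ and $a'$ as part of the layer of the first of these tests. Different gadgets will use different tests.

\begin{theorem}\label{thm:eth}
Unless ETH fails, \problem cannot be solved in time $2^{o(c\kappa^2\log\kappa)}\cdot|\I|^{\bigoh(1)}$ on acyclic networks with $\cmax\leq c$ and slim treecut width at most $\kappa$. This remains true under either of the following restrictions:
\begin{enumerate}
\item[(i)] $c=\lceil\kappa^\gamma\rceil$ for any fixed rational $\gamma\geq0$, which includes the case $c=1$;
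\item[(ii)] $\kappa$ is a sufficiently large constant.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Phi$ be a sparse formula with $N$ literal occurrences. For (i), let $q\geq2$ be the least power of two such that $c=\lceil q^\gamma\rceil$ satisfies $c\log q\geq6\lceil N/q^2\rceil$. For (ii), let $q=2$ and $c=6\lceil N/4\rceil$. In both cases,
\begin{equation}\label{eq:size}
cq^2\log q=\bigoh(N),\qquad\text{and}\qquad cq\to\infty\ \text{ as }N\to\infty .
\end{equation}
Apply Lemma~\ref{lem:grid} with $b=c\log q$, and divide each cell into $c$ words of $\log q$ variables. A truth assignment gives each word a value in $Z=\{0,1\}^{\log q}$, and each line has $cq$ words.

We guess the histogram of every line and build one instance for each guess. The number of guesses is at most
\[
\binom{cq+q}{q}^{2q}\leq\big(e(c+1)\big)^{2q^2}=2^{o(N)}.
\]
The last step follows from~\eqref{eq:size}, because $\log(e(c+1))/(c\log q)\to0$.

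For each line, take a verifier for its words and its histogram. It has at most $2q$ tracks. For each clause of the line, it has one test per literal and a clause gadget on these tests. The test of a literal accepts those values of the relevant word that make the literal true.

Add a vertex $h_z$ for each $z\in Z$. Each row gets a source vertex with arcs to the starts of its tracks, and the end of each row track labeled $z$ gets an arc to $h_z$. Symmetrically, $h_z$ has an arc to the start of each column track labeled $z$, and each column gets a sink vertex with arcs from the ends of its tracks. All these arcs have the capacities of their tracks. For each word, its first row carrier starts at the source of its row, and its last column carrier ends at the sink of its column. Its last row carrier and its first column carrier are the same agent. The network is acyclic. No arc enters a row or leaves a column, and (a) and (b) hold.

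Suppose that all agents can be routed. By Lemma~\ref{lem:verifier}, each line obtains an assignment that satisfies its clauses. A word has the same value in its row and in its column, because the shared carrier passes through a single vertex $h_z$. So $\Psi$ is satisfiable. Conversely, a satisfying assignment of $\Psi$ yields a routing in the instance built for its histograms.

It remains to bound the width. Take $\{h_z\mid z\in Z\}$ as a central bag. For each line, attach a path whose bags are the layers of its verifier, with the source or sink placed in the adjacent layer. Rows are attached at their last layer and columns at their first. Each layer has $\bigoh(q)$ vertices and $\bigoh(q)$ incident edges, and edges within a line join layers at distance at most two. So all adhesions and all torsos at layers have size $\bigoh(q)$. The central torso has $3q$ vertices. The slim treecut width is thus at most $\kappa=\kappa_0q$ for an absolute constant $\kappa_0\geq1$. In case (i), we have $c\leq\lceil\kappa^\gamma\rceil=\bigoh(c)$. Each instance has size polynomial in $N$, so by~\eqref{eq:size} an algorithm as in the statement would decide $\Phi$ in time $2^{o(N)}$.
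\end{proof}

Since $\bcw\leq\stcw^2$, Theorem~\ref{thm:eth} also excludes the running time $2^{o(ck\log k)}\cdot|\I|^{\bigoh(1)}$ for block carving width $k$. We turn to the second term of the exponent. Here the rows and columns communicate only through the choice of the unrouted agents.

\begin{theorem}\label{thm:ethalpha}
Unless ETH fails, \mproblem cannot be solved in time $2^{o(\alpha\log\alpha)}\cdot|\I|^{\bigoh(1)}$, even on acyclic networks with $\cmax\leq\alpha$ whose slim treecut width is bounded by an absolute constant.
\end{theorem}

\begin{proof}
Choose $q$ and $\Psi$ as in the previous proof for $\gamma=0$. Each cell then takes a single value in $Z=\{0,1\}^{\log q}$, and $q^2\log q=\bigoh(N)$. Let $\alpha=q^2$.

Each line gets a verifier with its own source and sink, at which its first carriers start and its last carriers end. Its words are the $q^2$ pairs $(x,z)$, where $x$ is a cell of the line and $z\in Z$. The possible values of a word are $0$ and $1$, and value $1$ will mean that cell $x$ has value $z$. We set $n_1=q$, $n_0=q^2-q$, and $c=q^2$, so there are two tracks.

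All tests accept only the value $0$. A clause gadget can thus forbid up to three given words from all having value $1$. We forbid every pair of words of the same cell. For each clause of the line, we also forbid every combination of values of its at most three cells that falsifies it. A fitting assignment that obeys these gadgets selects exactly one value for each cell of the line and satisfies the clauses of the line. Finally, each word gets one more test, its \emph{link test}.

Add a vertex $h$. Give each verifier a \emph{rail}, which is a new directed path with one vertex in each layer. Each row rail is extended by an arc to $h$, and each column rail is preceded by an arc from $h$. All these arcs have capacity $q^2-q$. For a link test $i$ of a row, add an arc of capacity $1$ from $d_i$ to the rail vertex of layer $i$. For a link test $i$ of a column, add an arc of capacity $1$ from the rail vertex of layer $i$ to $y_i$. For each pair $(x,z)$, add a \emph{messenger}: an agent from the vertex $y_i$ of its link test in the row of $x$ to the vertex $d_{i'}$ of its link test in the column of $x$. The network is acyclic, and (a) and (b) hold. A messenger has exactly one possible path, and this path uses both gates and $h$.

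Suppose that all but at most $\alpha$ agents are routed. Each row has $q^2$ messengers, and its rail forces at least $q$ of them to be unrouted. This exhausts $\alpha$, so all other agents are routed and Lemma~\ref{lem:verifier} applies. If $(x,z)$ has value $1$ in its row or in its column, then a carrier occupies one of its two gates, and its messenger is unrouted. There are $q^2$ pairs with value $1$ in the rows, $q^2$ such pairs in the columns, and only $q^2$ unrouted messengers. So the three sets coincide. The rows and columns therefore select the same value for each cell, and $\Psi$ is satisfiable.

Conversely, given a satisfying assignment, leave exactly the messengers of the $q^2$ selected pairs unrouted. The carriers and clause agents can be routed by Lemma~\ref{lem:verifier}. The gates of all other messengers are then free, and each rail carries $q^2-q$ of them.

For the width, use the central bag $\{h\}$ and attach a path of layers for each line as before. All adhesions and all torsos at layers now have constant size. Each line is joined to $h$ by one edge, so the $2$-center at $\{h\}$ is a single vertex. The instance has polynomial size and $\alpha\log\alpha=\bigoh(N)$, which proves the theorem.
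\end{proof}

On these instances, the first term of the exponent in Theorem~\ref{thm:alg} is $\bigoh(\alpha)$. Hence the second term cannot be replaced by $o(\alpha\log(ck))$, and the same holds for Corollary~\ref{cor:stcw}.

\section{Concluding Remarks}

Among classes closed under topological minors, bounded block carving width characterizes the networks on which a system optimum can be found in fixed-parameter time with respect to the capacity. Allowing $\alpha$ unrouted agents does not move this boundary, and under ETH both terms in the exponent of our algorithm are necessary.

Closure under subgraphs alone would not suffice for Theorem~\ref{thm:dichotomy}. Consider all subgraphs of the graphs obtained from $K_r$, for $r\geq3$, by subdividing every edge $2^{2^r}$ times. Their block carving width is unbounded, but it is $\bigoh((\log\log|V|)^2)$. Since $ck\log k\leq c^2+k^4$, Theorem~\ref{thm:alg} solves \problem on this class in time $2^{\bigoh(c^2)}\cdot|\I|^{\bigoh(1)}$.

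Three questions remain. Our dichotomy concerns fixed-parameter tractability, and we have not classified the networks on which \problem is solvable in polynomial time for each fixed capacity. Theorem~\ref{thm:ethalpha} uses capacities of order $\alpha$, so it does not settle whether the factor $\log(ck)$ is needed when $\alpha$ is superpolynomial in $ck$. Finally, the reductions of Theorems~\ref{thm:k2n} and~\ref{thm:fan} use non-convex costs $\varphi_e$, and more networks might be tractable when all these costs are convex.

\end{document}
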